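\documentclass[12pt]{amsart}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremx}{Theorem}
\newtheorem*{propositionx}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definitionx}{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
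\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ldet}{\operatorname{logdet}}

\title{Global Geometry of Quantum Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bP$ be a del Pezzo surface of degree at least three and $E$ a smooth anticanonical curve. We prove that the all-genus series of two-point logarithmic Gromov-Witten invariants of $(\bP,E)$ continues analytically over the entire complexified K\"ahler cone, with only algebraic branch points, whenever $\hbar/2\pi$ is irrational. In genus zero this fails at the conifold. The all-genus series inverts the complex Green function of the spectrum of the mirror potential. We deduce this from a theorem about quantum mirror curves of arbitrary genus: the quantum period map is a branched covering of the whole complexified extended K\"ahler cone, of degree one when measured by volume. We also give a meromorphic continuation for the quantum tropical vertex.
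\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gr\"afnitz, Ruddat, Zaslow and Zhou \cite{GRZZ} showed that inverting the quantum A-period of a local del Pezzo surface $K_\bP$ produces a generating series $M(Q,q)$, with $q=e^{i\hbar}$, for the two-point log invariants of $(\bP,E)$ in all genera.\footnote{Quantum periods of mirror curves come from \cite{ACDKV}. The genus zero statement is in \cite{GRZ}.} Their identity is formal, and they leave open whether $M(Q,q)$ is analytic anywhere \cite[Remark 1.3]{GRZZ}. At $q=1$ the Picard-Fuchs equation settles this and also describes the mirror map globally. No such equation is known for general $q$, see \cite{CGG}. We obtain a global description without one, and it differs sharply from the classical picture. We use the following notion of analytic continuation.

\begin{definition}\label{def:cont}
A holomorphic germ $\varphi$ on a complex manifold $W$ \emph{continues over $W$} if there are a connected complex manifold $\widetilde W$ of the same dimension and holomorphic maps $\pi:\widetilde W\to W$ and $\widetilde\varphi:\widetilde W\to\CC$ with these properties: $\pi$ has discrete fibres; every path in $W$ lifts from every point over its initial point; and $\widetilde\varphi=\varphi\circ\pi$ near some point at which $\pi$ is a local isomorphism.
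\end{definition}

Thus $\varphi$ can be followed along every path, and it is locally a root of a monic polynomial with holomorphic coefficients.

\begin{example}\label{ex:intro}
For $\bP^2$ the complexified K\"ahler cone is $0<|Q|<1$, and
\[
M(Q,q)=1-\big(q^{\frac12}+q^{-\frac12}\big)Q+\big(q^2+q+1+q^{-1}+q^{-2}\big)Q^2-\cdots .
\]
The genus zero series $1-2Q+5Q^2-32Q^3+\cdots$ does not continue over this cone. It meets a transcendental singularity at the conifold point $Q\approx-e^{-2.9076}$. We will see that $M(Q,q)$ continues over all of $0<|Q|<1$ for every $q$ on the unit circle other than a root of unity.
\end{example}

Our first goal is a global theorem for the quantum periods attached to any lattice polygon. Our second is to apply it to log invariants. We put $\alpha=\hbar/2\pi$ throughout. The remaining conventions are collected in Section~\ref{sec:notation}.

\subsection{Quantum periods}

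Let $\Delta$ be a convex lattice polygon whose set $I$ of interior lattice points is non-empty. The quantum mirror curves of the toric Calabi-Yau threefolds with polygon $\Delta$ are the elements $p=\sum a_me_m$ of the quantum torus with Newton polygon $\Delta$. Write $b$ for the coefficients on $\partial\Delta$ and $\tau$ for the constant term. Near large radius, the quantum A-periods are the series
\[
t_m=\log a_m+\tau\log\big(a_m^{-1}e_m^{-1}p\big),\qquad m\in I.
\]
Let $K_b\subset\RR^I$ be the slice of the extended K\"ahler cone with the masses determined by $b$, see Definition~\ref{def:K}.

\begin{theoremx}[Theorem \ref{thm:period}]
Let $\alpha$ be irrational and fix $b$. The periods $t=(t_m)$ extend to a multivalued holomorphic map on a connected open set $\Omega_b\subset\CC^I$, with monodromy in $2\pi i(\ZZ+\alpha\ZZ)^I$. The map $\re t:\Omega_b\to K_b$ is proper and surjective. The map $t$ has discrete fibres and lifts every path in $K_b+i\RR^I$. For every Borel set $B\subset K_b$, the preimage of $B$ has the same volume, measured in the coordinates $t$, as $B\times(\RR/2\pi\ZZ)^I$.
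\end{theoremx}

\begin{remark}
For classical periods, part of the K\"ahler cone is replaced by non-geometric phases \cite{AGM}. Witten argued that such phases have zero thickness in five-dimensional M-theory \cite{Wit}. The theorem gives an analogue at any fixed irrational $\alpha$: the periods reach every K\"ahler class, and the complement of $\Omega_b$ is approached only at the walls of the cone.
\end{remark}

The analytic input comes from the theory of one-frequency cocycles of Avila, Jitomirskaya and Sadel \cite{Avi,AJS}. It implies that the amoeba of a quantum curve has zero thickness, see Theorem~\ref{thm:trop} and Remark~\ref{rem:credit}.

\subsection{Continuation of the \texorpdfstring{$q$}{q}-refined mirror map}

Let $\bP$ be a del Pezzo surface of degree at least three, with mirror potential $f(z)$ as in \cite[Definition 2.1]{GRZZ}. By \cite[Proposition 3.8, Theorem 4.2]{GRZZ}, the primitive theta function at infinity is
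\begin{equation}\label{eq:theta}
\vartheta_1(y,z,q)=y+\sum_{\beta}\sum_{g\ge0}\frac{R_{g,(1,\beta\cdot E-1)}(\bP(\log E),\beta)}{\beta\cdot E-1}\,\hbar^{2g}z^\beta y^{1-\beta\cdot E}=yM(Q,q),
\end{equation}
where $Q^\beta=z^\beta(-1/y)^{\beta\cdot E}$ and $R_{g,(1,\beta\cdot E-1)}$ is the two-point log invariant with $\lambda_g$-insertion. For each $\beta$, the sum over $g$ is a Laurent polynomial in $q^{1/2}$.

\begin{definitionx}[Definition \ref{def:rho}]
Let $\cW$ be the set of classes $\beta$ occurring in the classical period of $f$. Put
\[
\rho(z)=\max_{\beta\in\cW}|z^\beta|^{1/(\beta\cdot E)},\qquad \cC=\{Q:\ |Q^\beta|<1\text{ for all }\beta\in\cW\}.
\]
\end{definitionx}

The domain $\cC$ contains the complexified K\"ahler cone. For toric $\bP$ it is the complexified big cone. The question raised in \cite{GRZZ} has the following answer.

\begin{propositionx}[Proposition \ref{prop:conv}]
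The series $M(Q,q)$ converges near large radius when $|q|=1$. On any other circle $|q|=r$, it diverges for almost every $q$.
\end{propositionx}

Our main result is the global statement. Let $\Sigma_z\subset\CC$ be the spectrum of $f(z)$ in the rotation algebra, after the rescaling of Definition~\ref{def:spec}.

\begin{theoremx}[Theorem \ref{thm:main}]
Let $\alpha$ be irrational.
\begin{enumerate}
\item $M(Q,q)$ continues over $\cC$, and $\vartheta_1(y,z,q)$ continues over $\{|y|>\rho(z)\}$.
\item The set $\Sigma_z$ has capacity $\rho(z)$. If $G_z$ is its Green function, every branch satisfies $G_z(\vartheta_1)=\log(|y|/\rho(z))$. For large $|y|$, every branch is $\vartheta_1(q^ky,z,q)$ for some $k\in\ZZ$.
\item If $G_z$ has a critical point and $\gamma$ is its largest critical value, then \eqref{eq:theta}, as a series in $y$, converges for $|y|>\rho(z)e^\gamma$ and diverges for $|y|<\rho(z)e^\gamma$.
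\end{enumerate}
\end{theoremx}

\begin{remark}
For $\bP^1\times\bP^1$ with positive moduli, $\Sigma_z$ is the almost Mathieu spectrum. Its link with quantum periods was found at rational $\alpha$ by Hatsuda, Katsura and Tachikawa \cite{HKT}, see also \cite{CGG}. In this self-adjoint case the description of $G_z$ amounts to the Thouless formula together with the known value of the Lyapunov exponent on the spectrum \cite{BJ}. In general $f(z)$ is not normal.
\end{remark}

Branch points do occur for $\bP^2$, for every irrational $\alpha$ (Example~\ref{ex:P2}). For $\bP^1\times\bP^1$ with positive moduli, the circle $|y|=\rho(z)$ is a natural boundary (Example~\ref{ex:F0}). We do not prove the latter for other surfaces, and we do not treat B-periods.

\subsection{Maximal boundary}

When the anticanonical divisor is singular, a different argument gives a continuation with no branch points.

\begin{theoremx}[Theorem \ref{thm:vertex}]
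Suppose $|1-q^k|^{1/k}\to1$ and $|q|=1$. Consider a quantum tropical vertex whose incoming directions lie in an open half-plane. On each outgoing ray, the exponential of the all-genus log Gromov-Witten series is meromorphic on the whole unit polydisc.
\end{theoremx}

\subsection{Notation}\label{sec:notation}

The quantum torus has basis $e_m$, $m\in\ZZ^2$, with $e_me_n=q^{-\det(m,n)/2}e_{m+n}$ and $q^{1/2}=e^{i\hbar/2}$. The elements $X=e_{(1,0)}$ and $Y=e_{(0,1)}$ satisfy $YX=qXY$, and $SL_2(\ZZ)$ acts by automorphisms. Except in Proposition~\ref{prop:conv}, $\alpha$ is real and irrational.

Left multiplication by $e_m$ is unitary on $\ell^2(\ZZ^2)$. These operators generate the rotation $C^*$-algebra $\cA$ and a $\mathrm{II}_1$ factor $\cM$. The constant term extends to the trace $\tau$ on $\cM$. For $m\ne0$, the spectrum of $e_m$ is the unit circle and $\tau$ induces Haar measure on it. For a square matrix $T$ over $\cM$ we write
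\[
\ldet T=(\operatorname{Tr}\otimes\tau)(\log|T|)\in[-\infty,\infty).
\]
This is the logarithm of the Fuglede-Kadison determinant \cite{FK}. It is additive on products, and it vanishes on unitaries and on unipotent triangular matrices.

We regard $z$ and $Q$ as points of $\TT=\operatorname{Hom}(H_2(\bP,\ZZ),\CC^\times)$. The complexified K\"ahler cone consists of the $Q$ with $|Q^\beta|=e^{-\omega\cdot\beta}$ for a K\"ahler class $\omega$. The analytic theorems that we quote are stated in Appendix~\ref{app}.

\section{Quantum Mirror Curves, Determinants and Amoebas}\label{sec:amoeba}

In this section we describe where a quantum mirror curve is invertible. We express its determinant through Lyapunov exponents, and then compare the expressions obtained from different lattice directions. Throughout, $p=\sum a_me_m$ has two-dimensional Newton polygon $\Delta$.

\subsection{Definition of the quantum amoeba}

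For $u\in\CC^2$ put $p_u=\sum a_me^{\pair mu}e_m$.

\begin{definition}
The \emph{amoeba} of $p$ is the set of $u\in\RR^2$ for which $p_u$ is not invertible in $\cA$. The \emph{Ronkin function} of $p$ is $N_p(u)=\ldet p_u$.
\end{definition}

At $\hbar=0$ these are the usual notions, see \cite{PR}. Imaginary $u$ act by trace-preserving $*$-automorphisms, so $N_p$ and the invertibility of $p_u$ depend only on $\re u$. Since $\ldet p_u\le\log\|p_u\|$,
\begin{equation}\label{eq:upper}
N_p(u)\le\log\sum_m|a_m|e^{\pair mu},\qquad u\in\RR^2.
\end{equation}

\begin{lemma}\label{lem:var}
Let $F$ be a holomorphic family of invertible elements of $\cA$. Then $\tau(F^{-1}dF)$ is a closed holomorphic one-form with real part $d\ldet F$. If $\|h\|<1$, then $\ldet(1+h)=\re\tau\log(1+h)\ge\log(1-\|h\|)$.
\end{lemma}

\begin{proof}
The differential of the form is $-\tau(F^{-1}dF\wedge F^{-1}dF)$, which vanishes because $\tau$ is a trace. For $H=F^*F$ we have $d\tau(\log H)=\tau(H^{-1}dH)=2\re\tau(F^{-1}dF)$. The last statement follows by integrating along $1+xh$, $0\le x\le1$.
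\end{proof}

\subsection{Lyapunov exponents}

Choose lattice coordinates in which $\Delta$ has no horizontal edge. Multiplying $p$ by a monomial preserves the amoeba and adds to $N_p$ an affine function with integral slope. We may therefore normalize
\begin{equation}\label{eq:normal}
p=Y^d+p_{d-1}(X)Y^{d-1}+\cdots+p_0(X),
\end{equation}
where $p_0$ is a non-zero monomial. Let $A(X)\in GL_d(\CC[X^{\pm1}])$ be the companion matrix, with ones on the superdiagonal and last row $-(p_0,\dots,p_{d-1})$. For $u_1\in\RR$ and $|\zeta|=1$ put
\[
A_n(\zeta)=A(e^{u_1}q^{n-1}\zeta)\cdots A(e^{u_1}q\zeta)A(e^{u_1}\zeta).
\]
Let $L_1(u_1)\ge\dots\ge L_d(u_1)$ be the Lyapunov exponents of this cocycle. They are finite, and the sums $L^k=L_1+\dots+L_k$ are convex in $u_1$ by Theorem~\ref{thm:AJS}(1).

Formulas of the following kind are due to Deninger \cite{Den}. We include a derivation.

\begin{proposition}\label{prop:thouless}
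If $p$ has the form \eqref{eq:normal}, then
\[
N_p(u_1,u_2)=\sum_{j=1}^d\max\big(u_2,L_j(u_1)\big)=\max_{0\le k\le d}\big(L^k(u_1)+(d-k)u_2\big).
\]
Moreover, $p_u$ is invertible if and only if $e^{u_2}-T$ is, where $T=Y^{-1}A(e^{u_1}X)$.
\end{proposition}

\begin{proof}
Let $J$ be the lower triangular matrix with entries $Y^{i-j}$ for $i\ge j$. Then
\[
(Y-A(X))J=\begin{pmatrix}0&-1_{d-1}\\ p&*\end{pmatrix}.
\]
After rescaling by $u$, the first factor becomes $Y(e^{u_2}-T)$. This proves the statement on invertibility and gives $N_p(u)=\ldet(e^{u_2}-T)$.

The automorphisms $Y\mapsto e^{i\phi}Y$ show that the Brown measure $\mu_T$ is rotation invariant. Hence
\[
\ldet(e^{u_2}-T)=d\int\max(u_2,\log|w|)\,d\mu_T(w).
\]
We have $T^n=Y^{-n}A_n(X)$, so $(T^n)^*T^n=A_n(X)^*A_n(X)$. By Oseledets' theorem the bounded sequence $(A_n^*A_n)^{1/2n}$ converges almost everywhere to a matrix with eigenvalues $e^{L_j(u_1)}$. By Theorem~\ref{thm:HS}, the distribution of $\log|w|$ under $\mu_T$ is therefore $\frac1d\sum_j\delta_{L_j(u_1)}$. This is the first equality. The second holds because the $L_j$ are in decreasing order.
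\end{proof}

\subsection{The amoeba is a tropical curve}

\begin{theorem}\label{thm:trop}
There are a set $V(p)\subset\Delta\cap\ZZ^2$ and real numbers $c_m(p)$ such that
\[
N_p(u)=\max_{m\in V(p)}\big(c_m(p)+\pair mu\big),
\]
where each term is the unique maximum on a non-empty open cell $U_m$. The amoeba of $p$ is the complement of the cells. For fixed $\Delta$ and $u$, the number $N_p(u)$ depends continuously on $p$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:thouless}, $N_p$ is finite and convex. Where it is differentiable, we have $u_2\ne L_j(u_1)$ for all $j$, so $\partial N_p/\partial u_2\in\ZZ$. Changing coordinates, we obtain the same integrality for the derivative along any primitive vector not normal to an edge of $\Delta$. Some basis of $\ZZ^2$ consists of such vectors. So $\nabla N_p\in\ZZ^2$ wherever it exists, and $\nabla N_p\in\Delta$ by \eqref{eq:upper}. A convex function is the supremum of its tangent planes at points of differentiability, and it has at most one tangent plane of each slope. This proves the formula. Continuity in $p$ follows from Proposition~\ref{prop:thouless} and Theorem~\ref{thm:AJS}(3).

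If $p_u$ is invertible, then $N_p$ is smooth near $u$ by Lemma~\ref{lem:var}, so $u$ lies in a cell.

Conversely, let $u$ lie in a cell, and normalize $p$ as in \eqref{eq:normal}. There is a $k$ with $L_k(u_1)>u_2>L_{k+1}(u_1)$, where $L_0=\infty$ and $L_{d+1}=-\infty$. Near $u$ we have $N_p=L^k+(d-k)u_2$, so $L^k$ is affine near $u_1$. Theorem~\ref{thm:AJS}(2) provides a continuous invariant splitting $E^+(\zeta)\oplus E^-(\zeta)$ that separates the first $k$ exponents from the others. For $k=0$ or $k=d$ we take the trivial splitting.

Let $\Pi(\zeta)$ be the projection onto $E^+(\zeta)$ along $E^-(\zeta)$. Invariance says that $\Pi(X)\in M_d(\cA)$ commutes with $T$. Apply Theorem~\ref{thm:furman} to $\log\|A_n|_{E^-}\|$ and to $\log\|(A_n|_{E^+})^{-1}\|$. It shows that $T(1-\Pi)$ has spectral radius at most $e^{L_{k+1}}$, and that $T^{-1}\Pi$ has spectral radius at most $e^{-L_k}$. Hence $e^{u_2}-T$ is invertible on both summands, and $p_u$ is invertible.
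\end{proof}

\begin{remark}\label{rem:credit}
Theorem~\ref{thm:trop} is a two-variable form of known results on cocycles. Piecewise linearity is Avila's quantization of acceleration \cite{Avi,AJS}, and the essential step toward invertibility is the domination criterion of \cite{AJS}. For Schr\"odinger operators, the comparison of two lattice directions is the multiplicative Jensen formula of \cite{GJYZ}. See also \cite{WWYZ} for non-self-adjoint Schr\"odinger operators.
\end{remark}

\subsection{Coefficients and edges}

We need an analogue of Mahler's inequality, and a formula for the terms of $N_p$ on the boundary of $\Delta$.

\begin{lemma}\label{lem:mahler}
There is a constant $C$ depending only on $\Delta$ such that $|a_m|e^{\pair mu}\le Ce^{N_p(u)}$ for all $m$ and all $u\in\RR^2$.
\end{lemma}

\begin{proof}
Put $n=|\Delta\cap\ZZ^2|$ and $\Theta(u)=\max_m(\log|a_m|+\pair mu)$. Consider the points at which the ratio of two non-zero terms $|a_m|e^{\pair mu}$ lies in $[1/2n,2n]$. They are contained in at most $n^2$ strips of width at most $2\log 2n$. Comparing areas, we find a point $u'$ outside these strips whose distance from $u$ is bounded in terms of $n$.

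At $u'$ we can write $p_{u'}$ as its largest term times $1+h$, with $\|h\|\le\frac12$. By Lemma~\ref{lem:var}, $N_p(u')\ge\Theta(u')-\log2$. Both $N_p$ and $\Theta$ have slopes in $\Delta$, so they are uniformly Lipschitz, and the claim follows.
\end{proof}

Let $\varepsilon$ be an edge of $\Delta$ with lattice points $m_j=m_0+jv$, $0\le j\le\ell$. Factor $\sum_ja_{m_j}x^j=a_{m_0}\prod_{i=1}^\ell(1+\xi_ix)$ and define
\begin{equation}\label{eq:Nb}
N_\varepsilon(u)=\log|a_{m_0}|+\pair{m_0}u+\sum_{i=1}^\ell\max\big(0,\log|\xi_i|+\pair vu\big),\qquad N_b=\max_\varepsilon N_\varepsilon.
\end{equation}
The convex function $N_b$ depends only on the boundary coefficients $b$, and it does so continuously.

\begin{lemma}\label{lem:edges}
We have $\max_{m\in V(p)\cap\partial\Delta}(c_m+\pair mu)=N_b(u)$.
\end{lemma}

\begin{proof}
The part of $p$ supported on $\varepsilon$ is $p^\varepsilon=e_{m_0}\sum_ja_{m_j}(q^{\det(m_0,v)/2}e_v)^j$. By Jensen's formula $\ldet p^\varepsilon_u=N_\varepsilon(u)$, and $p_u^\varepsilon$ is invertible for $u$ outside finitely many lines.

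Let $\nu$ be an outward normal of $\varepsilon$. As $r\to\infty$, the element $e^{-r\pair{m_0}\nu}p_{u+r\nu}$ tends to $p^\varepsilon_u$ in norm. Since $\ldet$ is continuous at invertible elements,
\[
N_\varepsilon(u)=\lim_{r\to\infty}\big(N_p(u+r\nu)-r\pair{m_0}\nu\big)=\max_{m\in V(p)\cap\varepsilon}\big(c_m+\pair mu\big)
\]
outside those lines, and hence everywhere. Now take the maximum over $\varepsilon$.
\end{proof}

\section{The quantum period map}\label{sec:period}

Here we prove that quantum periods cover the whole extended K\"ahler cone. Assume that the set $I$ of interior lattice points of $\Delta$ is non-empty. We let the boundary coefficients $b(s)$ depend holomorphically on a point $s$ of a connected complex manifold $S$, with non-zero coefficients at the vertices. A point $(s,a)\in S\times\CC^I$ then determines a curve $p$ with interior coefficients $a$.

\subsection{The extended K\"ahler cone}

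\begin{definition}\label{def:K}
Let $K_b$ be the set of $\kappa\in\RR^I$ such that for every $m\in I$ there is a $u\in\RR^2$ with
\[
\kappa_m+\pair mu>N_b(u),\qquad \kappa_m+\pair mu>\kappa_{m'}+\pair{m'}u\quad\text{for all } m'\in I\setminus\{m\}.
\]
We abbreviate $K_s=K_{b(s)}$.
\end{definition}

For each $m$ the inequalities define a convex set of pairs $(\kappa,u)$, so $K_s$ is convex. The set $K=\{(s,\kappa):\kappa\in K_s\}$ is open.

\begin{remark}
A K\"ahler class on a smooth toric Calabi-Yau threefold with polygon $\Delta$ is encoded by its toric diagram, a tropical curve with Newton polygon $\Delta$. The function $N_b$ fixes the non-compact edges. The set $K_b$ parametrizes all diagrams with these edges in which every compact divisor has positive volume. It therefore includes all chambers related by flops, together with the walls between them.
\end{remark}

\subsection{Global quantum periods}

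Let $\Omega\subset S\times\CC^I$ be the set of curves with $I\subset V(p)$, and let $\Omega_s$ be its fibre over $s$. By Lemma~\ref{lem:edges}, $c=(c_m)_{m\in I}$ maps $\Omega_s$ to $K_s$.

Suppose $\re u\in U_m$ for a curve $p$. Then $p'_{u'}$ is invertible for $(p',u')$ near $(p,u)$. There the gradient of $N_{p'}$ is continuous and integral, so it equals $m$. Hence the condition $\re u\in U_m$ is open in $(p,u)$, and $\Omega$ is open. On this set $\ldet p_u=c_m(p)+\pair m{\re u}$. Lemma~\ref{lem:var} shows that $c_m$ is pluriharmonic and that
\begin{equation}\label{eq:eta}
\tau(p_u^{-1}dp_u)=\eta_m+\pair m{du},\qquad \eta_m:=2\partial c_m .
\end{equation}

\begin{definition}
The \emph{quantum A-periods} are the local primitives $t_m$ of the closed holomorphic forms $\eta_m$ on $\Omega$, normalized by $\re t_m=c_m$.
\end{definition}

These extend the usual series. Indeed, suppose that $|a_m|e^{\pair mu}$ exceeds the sum of the other terms at some $u\in\RR^2$. Write $p=a_me_m(1+h)$, so that $\|h_u\|<1$. The constant term $\tau(h_u^n)$ does not depend on $u$. By Lemma~\ref{lem:var}, $u\in U_m$ and we may take
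\begin{equation}\label{eq:series}
t_m=\log a_m+\sum_{n\ge1}\frac{(-1)^{n-1}}n\,\tau(h^n).
\end{equation}

\subsection{The large radius region}

Let $\ell_1,\dots,\ell_k$ be affine functions that are positive inside $\Delta$ and vanish on its $k$ edges. The function $H=(\ell_1\cdots\ell_k)^{1/(k+1)}$ vanishes on $\partial\Delta$. It is smooth and strictly concave in the interior.

\begin{lemma}\label{lem:large}
Fix $s$ and put $B_r=\{\kappa\in\RR^I:|\kappa_m-rH(m)|<1\text{ for all }m\}$. For large $r$, the periods \eqref{eq:series} define a biholomorphism
\[
t:\ \Omega_s\cap c^{-1}(B_r)\longrightarrow B_r+i(\RR/2\pi\ZZ)^I.
\]
\end{lemma}

\begin{proof}
For $m\in I$ put $u_m=-r\nabla H(m)$. By strict concavity there is a $\delta>0$ such that
\begin{equation}\label{eq:gap}
rH(m')+\pair{m'}{u_m}\le rH(m)+\pair m{u_m}-r\delta
\end{equation}
for all lattice points $m'\ne m$ of $\Delta$. Write $a_m=e^{rH(m)}a_m'$.

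Suppose that $a\in\Omega_s$ and $c(a)\in B_r$. Lemma~\ref{lem:mahler}, applied at a point of $U_m$, bounds $|a'_m|$ independently of $r$. Applying \eqref{eq:upper} and \eqref{eq:gap} at $u_m$ then gives $e^{-1}\le|a'_m|+O(e^{-r\delta})$. For large $r$ we can therefore write $a'_m=e^{w_m}$ with $|\re w_m|\le C_1$, where $C_1\ge2$ is independent of $r$.

Now let $w$ be any point with $|\re w_m|<C_1+2$ for all $m$. By \eqref{eq:gap}, the $m$-th term dominates at $u_m$. So the corresponding curve lies in $\Omega_s$, and \eqref{eq:series} gives
\[
t_m=rH(m)+w_m+\epsilon_m(w).
\]
Here $\epsilon$ is holomorphic, $2\pi i\ZZ^I$-periodic and $O(e^{-r\delta})$. By Cauchy's estimates its derivative is also $O(e^{-r\delta})$ on the convex tube $|\re w_m|\le C_1+1$. Thus $w\mapsto w+\epsilon(w)$ is injective on this tube. By the contraction principle, its image contains the tube $|\re w_m|<1$.
\end{proof}

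\subsection{Covering the K\"ahler cone}

\begin{theorem}\label{thm:period}
The quantum periods have the following properties.
\begin{enumerate}
\item The map $(s,c):\Omega\to K$ is proper.
\item Every local branch of $t$ has discrete fibres on $\Omega_s$.
\item The map $c:\Omega_s\to K_s$ is surjective, and $\Omega_s$ and $\Omega$ are connected.
\item Let $(s(x),t(x))$, $0\le x\le1$, be a path with $\re t(x)\in K_{s(x)}$. Let $p(0)\in\Omega_{s(0)}$ satisfy $c(p(0))=\re t(0)$. Then there is a path $p(x)\in\Omega_{s(x)}$ along which $\int_{p(0)}^{p(x)}\eta=t(x)-t(0)$.
\item The integral of $\eta_m$ over any loop in $\Omega$ lies in $2\pi i(\ZZ+\alpha\ZZ)$.
\item Pull back Euclidean volume to $\Omega_s$ by $t$. Its image under $c$ is $(2\pi)^{|I|}$ times Lebesgue measure on $K_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $p_n\in\Omega_{s_n}$ with $(s_n,c(p_n))\to(s,\kappa)\in K$. By Lemma~\ref{lem:edges}, $N_{p_n}$ converges pointwise to
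\[
N=\max\Big(N_{b(s)},\ \max_{m\in I}\big(\kappa_m+\pair m\cdot\big)\Big).
\]
By Lemma~\ref{lem:mahler} the coefficients of $p_n$ are bounded, so a subsequence converges to a curve $p$ over $s$. By the continuity in Theorem~\ref{thm:trop}, $N_p=N$. Since $\kappa\in K_s$, we get $p\in\Omega_s$ and $c(p)=\kappa$.

(2) Fix $\kappa\in K_s$. Let $Z$ be the set of $a\in\Omega_s$ with $c(a)=\kappa$ that are not isolated in their local fibre of $t$. Being isolated in a fibre of a holomorphic map is an open condition, so $Z$ is compact by (1).

Suppose $Z$ is non-empty, and let $a^0\in Z$ maximize $\sum|a_m|^2$. The fibre through $a^0$ contains a non-constant holomorphic disc centred at $a^0$. Every point of this disc lies in $Z$. So $\sum|a_m|^2$ has an interior maximum on the disc, which forces the disc to be constant. This contradiction shows that $Z$ is empty.

(3) By (2) and Theorem~\ref{thm:lift}, $t$ is open, and hence so is $c$. By (1), the image under $c$ of any connected component of $\Omega_s$ is also closed in $K_s$. As $K_s$ is convex, every component maps onto $K_s$. By Lemma~\ref{lem:large}, the preimage of the box $B_r$ is non-empty and connected. So there is exactly one component. Finally, $\Omega\to S$ is an open surjection with connected fibres, so $\Omega$ is connected.

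(4) By (1), the set
\[
F=\{(x,p):\ p\in\Omega_{s(x)},\ c(p)=\re t(x)\}
\]
is compact. Let $(x_0,p_0)\in F$. By (2) and Theorem~\ref{thm:lift}, a branch $(s,t^0)$ maps a neighbourhood of $p_0$ onto a ball centred at the image of $p_0$, and it lifts all paths in this ball.

There is then a $\delta>0$ such that, for all $(x,p)\in F$ near $(x_0,p_0)$, the path
\[
x'\longmapsto\big(s(x'),\ t^0(p)+t(x')-t(x)\big),\qquad x\le x'\le\min(x+\delta,1),
\]
stays in the ball. It lifts from $p$, and the lift stays in $F$. By compactness one $\delta$ works on all of $F$. Concatenating finitely many lifts gives the required path.

(5) The cells $U_m$ are convex, and the condition $u\in U_m$ is open in $(p,u)$. Using a partition of unity, we choose a smoothly varying point $u\in U_m$ along a smooth loop. Then $p_u$ is a loop of invertible elements of $\cA$. By \eqref{eq:eta}, $\oint\eta_m=\oint\tau(p_u^{-1}dp_u)$, and Theorem~\ref{thm:PV} applies.

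(6) Up to a fixed sign, the volume form is $c^*(d\kappa)\wedge\sigma$, where $d\kappa$ is the volume form of $\RR^I$ and $\sigma=\bigwedge_m\im\eta_m$ is closed. Let $\varphi$ be a smooth compactly supported function on $K_s$ with integral zero. Then $\varphi\,d\kappa=d\psi$ for a compactly supported form $\psi$. By (1), $c^*\psi$ has compact support, so $\int c^*(\varphi\,d\kappa)\wedge\sigma=0$ by Stokes' theorem. The image measure is therefore a constant multiple of Lebesgue measure. Lemma~\ref{lem:large} shows that the constant is $(2\pi)^{|I|}$.
\end{proof}

\begin{corollary}\label{cor:inverse}
The inverse quantum mirror map $a(s,t)$, defined near large radius, continues over $\{(s,t):\re t\in K_s\}$.
\end{corollary}

\begin{proof}
In Definition~\ref{def:cont}, take $\widetilde W$ to be the universal cover of $\Omega$ and $\pi=(s,t)$.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-refined open mirror map continues over the K\"ahler cone}\label{sec:main}

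We now apply Theorem~\ref{thm:period} to the log invariants of $(\bP,E)$. The curves in question are $p=\lambda-f(z)$, with $z\in S=\TT$ and a single interior coefficient $\lambda$.

\subsection{The potential and its domain}

We use the following facts about $f$.
\begin{enumerate}
\item[(a)] Its Newton polygon $\Delta$ is reflexive, and $f$ is a sum of monomials $z^\gamma e_m$ with $m\in\partial\Delta$ and $\gamma\in H_2(\bP,\ZZ)$. Let $n_f$ be their number.
\item[(b)] On each edge, the monomials are those in the expansion of a product $z^{\gamma_0}\prod_i(1+z^{\gamma_i}x)$.
\item[(c)] If $n\ge1$ monomials $z^{\gamma_i}e_{m_i}$ of $f$, repetitions allowed, satisfy $\sum m_i=0$, then $\beta=\sum\gamma_i$ is effective and $\beta\cdot E=n$.
\item[(d)] The series $\lambda=\vartheta_1(y,z,q)$ is the compositional inverse of
\begin{equation}\label{eq:y}
y=\lambda\exp\Big(-\sum_{n\ge1}\frac{\tau(f^n)}{n\lambda^n}\Big).
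\end{equation}
\end{enumerate}
Facts (a) and (b) restate \cite[Definition 2.1]{GRZZ}. In the notation used there, with indices running along an edge, the coefficients are $z^{\beta_0}$ times the elementary symmetric functions in the $z^{\beta_i-\beta_{i-1}}$. By \cite[Definition 3.4, Lemma 3.6]{GRZZ}, $\tau(f^n)$ is the constant term of $\vartheta_1^n$ in $y$. This gives (c), because no cancellation occurs at $\hbar=0$. Together with \cite[Proposition 4.1]{GRZZ} it gives (d). Comparing \eqref{eq:y} with \eqref{eq:series}, we see that $y=e^t$.

\begin{definition}\label{def:rho}
Let $\cW$ be the set of classes arising in (c). Put
\[
\rho(z)=\sup_{\beta\in\cW}|z^\beta|^{1/(\beta\cdot E)},\qquad\cC=\{Q\in\TT:\rho(Q)<1\}.
\]
\end{definition}

\begin{lemma}\label{lem:rho}
The supremum is attained, $\min_uN_{b(z)}(u)=\log\rho(z)$, and $K_z=(\log\rho(z),\infty)$. The domain $\cC$ contains the complexified K\"ahler cone. If $\bP$ is toric, it is the complexified big cone.
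\end{lemma}

\begin{proof}
By (b) and \eqref{eq:Nb}, $N_{b(z)}(u)$ is the maximum of $\log|z^{\gamma_i}|+\pair{m_i}u$ over the monomials of $f$. By linear programming duality, its minimum equals
\[
\max\Big\{\sum_iw_i\log|z^{\gamma_i}|\ :\ w_i\ge0,\ \sum_iw_i=1,\ \sum_iw_im_i=0\Big\}.
\]
This maximum is attained at a rational point. The values at rational points are exactly the numbers $\log|z^\beta|/(\beta\cdot E)$ with $\beta\in\cW$. This proves the first sentence.

Classes in $\cW$ are effective and non-zero, which gives the second. For toric $\bP$, the class obtained from $n_i$ copies of the $i$-th monomial has intersection number $n_i$ with the $i$-th toric divisor. So $\cW$ consists of the non-zero nef classes, and the classes positive on $\cW$ are the big ones.
\end{proof}

\subsection{Convergence near large radius}

In the next statement $q^{1/2}$ is any non-zero complex number.

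\begin{proposition}\label{prop:conv}
\begin{enumerate}
\item There is a constant $C$ depending only on $\bP$ such that, for all $|q|=1$, the series $\vartheta_1$ converges for $|y|>C\rho(z)$ and $M$ converges absolutely for $\rho(Q)<1/C$.
\item Let $r\ne1$. For almost every $q^{1/2}$ with $|q|=r$, the series $M$ does not converge absolutely at any point of $\TT$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (c), $|\tau(f^n)|\le(n_f\rho(z))^n$. So \eqref{eq:y} is holomorphic for $|\lambda|>n_f\rho(z)$, and $y/\lambda=1+O(\rho(z)/|\lambda|)$ uniformly in $z$ and $q$. It therefore has a holomorphic inverse on $|y|>C\rho(z)$. It follows that $M(Q,q)=-\vartheta_1(-1,Q,q)$ is holomorphic on the Reinhardt domain $\rho(Q)<1/C$, where its Laurent series converges absolutely.

(2) Suppose $M$ converges absolutely at $Q_0$. For $\beta\in\cW$ we have $|Q_0^\beta|\ge\rho(Q_0^{-1})^{-\beta\cdot E}$, and only such $\beta$ occur in $M-1$. So $\vartheta_1(y,1,q)$ converges for large $y$. Its inverse \eqref{eq:y} then converges too, and $P_n(q)=\tau(f(1)^n)$ grows at most exponentially in $n$. We show that this fails almost everywhere.

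The Laurent polynomial $P_n$ counts closed walks of length $n$, weighted by $q^{-\text{area}}$. Reversing the order of the steps changes the sign of the area, so we may assume $r>1$. Some closed walk, of length $n_0$ say, bounds a convex polygon. Dilating it shows that the degree $D_n$ of $P_n$ in $q$ is at least $\delta n^2$ for $n\in n_0\ZZ_{>0}$, with $\delta>0$.

On $|q|=r$ put $v_n=\log|P_n|-D_n\log r$. Then $v_n\le n\log n_f$. By Jensen's formula the mean of $v_n$ is non-negative, since the leading coefficient is a positive integer. Hence the set where $v_n<-\frac12\delta n^2\log r$ has measure $O(1/n)$. Almost every $q^{1/2}$ avoids this set for infinitely many $n\in n_0\ZZ$, and then $\limsup|P_n(q)|^{1/n}=\infty$.
\end{proof}

\subsection{The theta function inverts a Green function}

\begin{definition}\label{def:spec}
Let $u_*$ be a point where $N_{b(z)}$ is minimal. Let $\Sigma_z$ be the spectrum of $f(z)_{u_*}$ in $\cA$, and put
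\[
G_z(\lambda)=\ldet\big(\lambda-f(z)_{u_*}\big)-\log\rho(z).
\]
\end{definition}

\begin{proposition}\label{prop:green}
We have $\Omega_z=\CC\setminus\Sigma_z$. The function $G_z$ is continuous and vanishes on $\Sigma_z$. On $\Omega_z$ it is the positive harmonic function $c-\log\rho(z)$. Thus $G_z$ is the Green function of $\Sigma_z$ with pole at infinity, and $\Sigma_z$ has capacity $\rho(z)$. In particular, neither depends on the choice of $u_*$.
\end{proposition}

\begin{proof}
If $\lambda\in\Omega_z$, then $N_p=\max(N_b,c)$ and $c>\log\rho(z)=N_b(u_*)$. So $u_*\in U_0$, the element $p_{u_*}$ is invertible, and $G_z=c-\log\rho(z)$.

If $\lambda\notin\Omega_z$, then $N_p=N_b$ by Lemma~\ref{lem:edges}, so $G_z(\lambda)=0$. This function has no cell of slope zero, so its minimum $u_*$ lies in no cell. By Theorem~\ref{thm:trop}, $p_{u_*}$ is not invertible.

Continuity is part of Theorem~\ref{thm:trop}. Finally, $c=\log|\lambda|+o(1)$ at infinity by \eqref{eq:series}.
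\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational.
\begin{enumerate}
\item $\vartheta_1(y,z,q)$ continues over $\{(y,z):|y|>\rho(z)\}$, and $M(Q,q)$ continues over $\cC$.
\item Every branch satisfies $G_z(\vartheta_1)=\log(|y|/\rho(z))$. For fixed $z$ and large $|y|$, every branch equals $\vartheta_1(q^ky,z,q)$ for some $k\in\ZZ$.
\item Fix $z$. Let $\gamma$ be the largest critical value of $G_z$ on $\Omega_z$, or $\gamma=0$ if there is no critical point. Then the series $\vartheta_1$ in $y$ converges and is injective for $|y|>\rho(z)e^\gamma$. If $\gamma>0$, it diverges for $|y|<\rho(z)e^\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The claim for $\vartheta_1$ follows from Corollary~\ref{cor:inverse}, Lemma~\ref{lem:rho} and $y=e^t$. The continuation is the function $\lambda$ on the universal cover $\widetilde\Omega$.

Let $\xi$ be the vector field generating the action $(z^\beta,\lambda)\mapsto(x^{\beta\cdot E}z^\beta,x\lambda)$ of $x\in\CC^\times$. By (c) and \eqref{eq:y}, $\xi t=1$ for large $\lambda$. Since $\Omega$ is connected, this holds everywhere. Hence $\{t=i\pi\}$ is a smooth hypersurface in $\widetilde\Omega$. By Theorem~\ref{thm:period}, its projection to $\cC$ has discrete fibres and lifts all paths. On the component meeting the large radius region, $-\lambda$ continues $M(Q,q)=-\vartheta_1(-1,Q,q)$.

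(2) The identity restates $c=\re t$, by Proposition~\ref{prop:green}. If $|y|$ is large, it forces $|\lambda|$ to be large, so the series \eqref{eq:series} is a branch of $t$ near $(z,\lambda)$. By Theorem~\ref{thm:period}(5), the continued branch differs from this one by an element of $2\pi i(\ZZ+\alpha\ZZ)$. The two exponentials differ by a power of $q$.

(3) The critical points of $G_z$ form a bounded discrete subset of $\Omega_z$. Only finitely many lie above any positive level, so $\gamma$ is well defined. The map $G_z:\{G_z>\gamma\}\to(\gamma,\infty)$ is a proper submersion. Its domain is therefore an annulus that retracts onto a large level curve. On this annulus $y=e^t$ is single-valued, and it is a proper map of degree one onto $|y|>\rho(z)e^\gamma$. Its inverse is $\vartheta_1$.

Now let $\lambda_0$ be a critical point at level $\gamma>0$, and suppose the series converges at some point with $|y|<\rho(z)e^\gamma$. By the maximum principle, $\lambda_0$ lies in the closure of $\{G_z>\gamma\}$. So $\lambda_0=\vartheta_1(y_0)$ with $|y_0|=\rho(z)e^\gamma$. Near $y_0$ the harmonic functions $G_z\circ\vartheta_1$ and $\log(|y|/\rho(z))$ agree on an open set, so they coincide. The first is critical at $y_0$ and the second is not, a contradiction.
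\end{proof}

\begin{example}\label{ex:P2}
For $\bP^2$ and $z=1$ we have $\rho=1$ and $u_*=0$. So the non-normal operator $X+Y+q^{1/2}X^{-1}Y^{-1}$ has spectrum of capacity one, for every irrational $\alpha$.

We claim that $\gamma>0$. Write $\vartheta_1=y+\sum b_ny^{-n}$ and $\sigma=q+2+q^{-1}\in[0,4]$. From \cite[Example 3.9]{GRZZ},
\[
b_2^2=\sigma,\qquad b_5=\sigma^2-3\sigma+1,\qquad b_8^2=\sigma^3(2-\sigma)^2(\sigma^2-4\sigma+2)^2 .
\]
If $\gamma=0$, then $\vartheta_1$ is injective on $|y|>1$. The area theorem then gives $\psi+\varphi\le1$, where $\psi=2b_2^2+5b_5^2$ and $\varphi=8b_8^2$. On $(0,\frac12]$ the function $\psi$ is convex and $\varphi$ is log-concave, which makes the following bounds easy to check:
\begin{itemize}
\item $\psi>1$ for $\sigma\le0.2$ and for $\sigma\ge0.5$;
\item $\psi>0.7$ and $\varphi>0.3$ on $[0.2,0.42]$;
\item $\psi>0.87$ and $\varphi>0.14$ on $[0.42,0.5]$.
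\end{itemize}
So $\gamma>0$. The series in Example~\ref{ex:intro} has radius of convergence $e^{-3\gamma}<1$, and the branch points in Theorem~\ref{thm:main} cannot be avoided.
\end{example}

\begin{example}\label{ex:F0}
For $\bP^1\times\bP^1$, take $f=X+X^{-1}+Y+\mu^2Y^{-1}$ with $0<\mu\le1$. Up to scaling and symmetry this covers all positive moduli. Then $\rho=1$ and $f_{u_*}=X+X^{-1}+\mu(Y+Y^{-1})$ for $u_*=(0,\log\mu)$. Its spectrum is a Cantor set by \cite{AJ}.

The maximum of $G_z$ on each bounded gap is a critical point, by symmetry under complex conjugation. So the Riemann surface of $\vartheta_1$ has infinitely many branch points. No branch extends holomorphically across a point of $|y|=1$: by Theorem~\ref{thm:main}(2) it would map an arc into the Cantor set, and would be constant.
\end{example}

\section{Log Calabi-Yau surfaces with maximal boundary}\label{sec:vertex}

In this last section the anticanonical divisor is a cycle of rational curves. We read the scattering process as a Wiener-Hopf factorization, and recover the middle factor from a Toeplitz operator in the classical way.

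Let $m_1,\dots,m_n\in\ZZ^2$ be primitive. On the incoming ray $-\RR_{\ge0}m_j$ place the quantum dilogarithm
\[
\Phi_j=\exp\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\frac{w_j^k\,e_{km_j}}{q^{k/2}-q^{-k/2}} .
\]
In the consistent completion, the outgoing ray with primitive direction $m$ carries an element $\exp H_m$, where $H_m$ is a series in $w$ and $e_m$. By the main theorem of \cite[Section 3]{Bou},
\[
F_m(w,q):=H_m\big|_{e_m=1}=-\frac i\hbar\sum_{\mathbf d}\sum_{g\ge0}N_{g,\mathbf d}\,\hbar^{2g}w^{\mathbf d}.
\]
The sum runs over $\mathbf d\in\ZZ_{\ge0}^n$ with $\sum d_jm_j\in\ZZ_{>0}\,m$. Here $N_{g,\mathbf d}$ is the genus $g$ maximal tangency invariant, with $\lambda_g$-insertion, of a toric surface blown up at one point of the divisor of each incoming ray. The curve class meets the $j$-th exceptional curve $d_j$ times. The coefficient of $w^{\mathbf d}$ is rational in $q^{1/2}$, with poles in $\CC^\times$ only at roots of unity.

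\begin{theorem}\label{thm:vertex}
Suppose that $m_1,\dots,m_n$ lie in an open half-plane. Suppose that $|1-q^k|^{1/k}\to1$, as holds for almost every real $\hbar$. Then $\exp F_m(w,q)$ converges near $w=0$ and extends to a meromorphic function on the polydisc $|w_1|,\dots,|w_n|<1$.
\end{theorem}

\begin{proof}
Let $\Phi$ be the product of the $\Phi_j$, ordered by slope. Under the half-plane hypothesis, consistency says that $\Phi$ is the product of the outgoing elements in the opposite order. Thus
\[
\Phi=\Phi_-\exp(H_m)\,\Phi_+
\]
as formal series in $w$. Here $\Phi_\pm-1$ is supported where $\pm\chi>0$, for a suitable choice of $\chi=\pm\det(m,\cdot)$. By the hypothesis on $q$, both $\Phi$ and $\Phi^{-1}$ are holomorphic on the polydisc, with values in the Banach algebra of absolutely summable series in the $e_{m'}$.

Choose $v\in\ZZ^2$ with $\chi(v)=1$. This algebra acts on $\ell^2(\ZZ)$ by
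\[
e_v\delta_k=\delta_{k+1},\qquad e_m\delta_k=q^{-k\det(m,v)}\delta_k.
\]
Let $T(h)$ be the compression of an element $h$ to $\ell^2(\ZZ_{\ge0})$. The operator $T(h)T(h')-T(hh')$ has finite rank for monomials, so it is always compact. Hence $T(\Phi)$ is a holomorphic family of Fredholm operators, equal to the identity at $w=0$. By Theorem~\ref{thm:fredholm}, $T(\Phi)^{-1}$ is meromorphic on the polydisc.

The series $\Phi_+-1$ raises $k$ and $\Phi_--1$ lowers it. So the Taylor series at $w=0$ satisfies
\[
T(\Phi)^{-1}=T(\Phi_+^{-1})\,T(\exp(-H_m))\,T(\Phi_-^{-1}).
\]
The last factor fixes $\delta_0$, and the first preserves the $\delta_0$-component. The $(0,0)$ entry of $T(\Phi)^{-1}$ is therefore $\exp(-F_m)$.
\end{proof}

\begin{example}
Take three copies each of $(1,0)$ and $(0,1)$, put all $w_j=w$, and let $m=(1,1)$. The genus zero wall function is
\[
\Big(\sum_{k\ge0}\frac1{3k+1}\binom{4k}kw^{2k}\Big)^9,
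\]
see \cite{GPS,Rei}. It has a branch point at $w^2=27/256$. For almost every $\hbar$, the all-genus function $\exp F_m$ is single-valued and meromorphic on $|w|<1$.
\end{example}

\begin{appendix}

\section{Analytic results}\label{app}

\subsection{One-frequency cocycles}

Let $q=e^{2\pi i\alpha}$ with $\alpha$ irrational. Let $A$ be a holomorphic map from a neighbourhood of the unit circle to $GL_d(\CC)$, and put $A_n(\zeta)=A(q^{n-1}\zeta)\cdots A(\zeta)$. By Oseledets' theorem, $(A_n^*A_n)^{1/2n}$ converges almost everywhere to a matrix with constant eigenvalues $e^{L_1(A)}\ge\dots\ge e^{L_d(A)}$. Put $L^k=L_1+\dots+L_k$.

\begin{theorem}[{\cite[Section 1.2, Theorems 1.2 and 1.5]{AJS}}]\label{thm:AJS}
\hfill
\begin{enumerate}
\item The function $x\mapsto L^k(A(e^x\,\cdot))$ is convex.
\item Suppose that $0<k<d$, that $L_k(A)>L_{k+1}(A)$, and that this function is affine near $0$. Then there is a continuous invariant dominated splitting $\CC^d=E^+(\zeta)\oplus E^-(\zeta)$ over the circle, with $\dim E^+=k$. In particular the exponents are $L_1,\dots,L_k$ on $E^+$ and $L_{k+1},\dots,L_d$ on $E^-$.
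\item Each $L_j$ is continuous in $A$ under uniform convergence on an annulus around the circle.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Fur}}]\label{thm:furman}
Let $\varphi_n$ be continuous functions on the circle with $\varphi_{n+k}(\zeta)\le\varphi_n(\zeta)+\varphi_k(q^n\zeta)$. Then $\limsup\frac1n\max\varphi_n\le\lim\frac1n\int\varphi_n$, with respect to normalized Haar measure.
\end{theorem}

\subsection{Traces and determinants}

Let $T$ lie in a $\mathrm{II}_1$ factor with normalized trace $\operatorname{tr}$. Its \emph{Brown measure} is the unique compactly supported probability measure with $\operatorname{tr}\log|\lambda-T|=\int\log|\lambda-w|\,d\mu_T(w)$ for all $\lambda\in\CC$.

\begin{theorem}[{\cite[Theorems 1.1 and 8.1]{HS}}]\label{thm:HS}
The sequence $((T^n)^*T^n)^{1/2n}$ converges strongly. The spectral distribution of the limit is the image of $\mu_T$ under $w\mapsto|w|$.
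\end{theorem}

\begin{theorem}[\cite{HSk,PV}]\label{thm:PV}
For a smooth loop $F$ of invertible elements of $\cA$, the number $\frac1{2\pi i}\oint\tau(F^{-1}dF)$ lies in $\tau(K_0(\cA))\subset\ZZ+\alpha\ZZ$.
\end{theorem}

\subsection{Holomorphic maps and families}

\begin{theorem}[{see \cite[Section II.3]{Ric} for path lifting}]\label{thm:lift}
A holomorphic map with discrete fibres between complex manifolds of the same dimension is open. Each point has a neighbourhood that is mapped properly onto a coordinate ball centred at its image. Every path in the ball lifts to this neighbourhood, from any point of it over the initial point.
\end{theorem}

\begin{theorem}[analytic Fredholm theorem, see \cite{ZKKP}]\label{thm:fredholm}
If a holomorphic family of Fredholm operators over a connected complex manifold is invertible at one point, then its inverse is meromorphic.
\end{theorem}

\end{appendix}

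\end{document}
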